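\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The transport speed in pulsating Frenkel-Kontorova models]{A short proof of the lower bound on the transport speed in pulsating Frenkel-Kontorova models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an over-damped Frenkel-Kontorova chain whose asymmetric site potential is switched on and off with period $2\tau$. Rabar and Slijep\v{c}evi\'{c} found an explicit lower bound on its transport speed. We give a short, self-contained proof of that bound, with the same hypotheses and constants. The proof in fact yields a stronger inequality: for almost every mean spacing, the error term in the displacement per period drops from the order $\tau^{-1/8}$ to $\tau^{-1/2+\ve}$. It rests on one elementary maximum principle, applied to chains which are initially equally spaced.
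\end{abstract}

\maketitle

\section{Introduction}

A chain of particles in an asymmetric periodic landscape can be made to drift, without any net external force, just by switching the landscape on and off. We are interested in how fast it drifts. The model is the generalized Frenkel-Kontorova chain $u=(u_k)_{k\in\Z}$ with the over-damped, {\it pulsating} dynamics
\begin{equation}
\dot u_k=W'(u_{k+1}-u_k)-W'(u_k-u_{k-1})+K(t)V'(u_k). \label{r:chain}
\end{equation}
Throughout, $W,V\in C^2(\R)$, $W''>0$, $V$ is $1$-periodic, and the {\it pulse} $K$ is bounded, piecewise continuous and $2\tau$-periodic.

Transport under very slow pulses was established by Flor\'{\i}a and co-authors \cite{FBG,FFMM}. Rabar and Slijep\v{c}evi\'{c} \cite{RS} then obtained a lower bound on the speed which holds for every $\tau$, and depends explicitly on rational approximations of the mean spacing $\rho$. Theirs is the only proof of this bound known to us. It constructs synchronized orbits by the Schauder fixed point theorem, following Qin \cite{Qin}, puts invariant measures on them, and expresses the speed through the ergodic theorem. The variance of the spacings is then bounded by an energy estimate and a discrete Poincar\'{e} inequality, and converted into a bound on a Wasserstein distance. Finally, the displacement is minimized over a Wasserstein ball.

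We show that none of these steps is needed. The solutions which start equally spaced are described by one monotone function of a real variable, and it suffices to control how far this function is from a translation. The key observation is that if $\rho\geq p/q$, these solutions satisfy $u_{j+q}-u_j\geq p$ at all times. This one-sided substitute for periodicity is a boundary condition for a maximum principle on pairs of sites at most $q$ apart. While the potential is off, a parabolic barrier then gives $u_{j+k}-u_j\geq kp/q$ for $0\leq k\leq q$, up to an exponentially small error. The displacement while the potential is on is bounded by a single explicit integral.

Several ingredients are borrowed. Preservation of order is Middleton's no-passing rule \cite{Mid}, see also \cite{BM}. The construction of the speed is Poincar\'{e}'s argument for the rotation number; for Frenkel-Kontorova models, linear initial data were used in this way by Forcadel, Imbert and Monneau \cite{FIM}, and our monotone function is a non-stationary relative of the hull functions of \cite{FIM,Qin}. Applying the maximum principle to the difference of values at two points is Kruzhkov's method \cite{Kru}, and our barrier argument is a lattice analogue of its version for periodic solutions due to Andrews and Clutterbuck \cite{AC}. Conservation of the mean position in the off-phase, which goes back to Flor\'{\i}a and co-authors, and the one-particle estimate in the on-phase are taken from \cite[Lemmas 6.1 and 7.1]{RS}. All that we use is proved below: the two theorems rely only on the local theory of ordinary differential equations in a Banach space and on Gronwall's inequality.

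\section{Statement of the results} \label{s:results}

A configuration $u$ has {\it bounded width}, with mean spacing $\rho$ and constant $n$, if $|u_{j+k}-u_j-k\rho|\leq n$ for all $j,k\in\Z$. The sequence $w_k=u_k-k\rho$ is then bounded, and we regard \eqref{r:chain} as an equation for $w\in l^\infty(\Z)$. The transport speed is defined by the following statement (cf.\ \cite[Theorem 2.1]{RS}).

\begin{theorem} \label{t:speed}
For each $\rho\in\R$ there is a unique number $v(\rho)$ with the following property. If $u$ solves \eqref{r:chain}, and $u(t_0)$ has bounded width with mean spacing $\rho$ and constant $n$, then for all $k\in\Z$ and $T\in\{2\tau,4\tau,\dots\}$,
\begin{equation}
|u_k(t_0+T)-u_k(t_0)-v(\rho)T|\leq n+1. \label{r:speed}
\end{equation}
The function $\rho\mapsto v(\rho)$ is continuous.
\end{theorem}

We also write $v(\rho,\tau)$ for the speed. Let $\delta^-$ and $\delta^+$ be the minimum and the maximum of $W''$ on $[\rho-1,\rho+1]$. The hypotheses of the main theorem are those of \cite{RS}. The pulse is a step function of height $\kappa\geq0$,
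\begin{equation}
K=0 \ \text{ on } [0,\tau), \qquad K=\kappa \ \text{ on } [\tau,2\tau), \label{r:a1}
\end{equation}
and there are $\beta>0$, $0<\alpha<1/2$ and $a,b$ with $1/2+\alpha\leq b-a<1$, such that
\begin{equation}
\kappa V'\geq\delta^++\beta \quad\text{on } [a,b]. \label{r:a2}
\end{equation}
With $\wedge$, $\vee$ standing for minimum and maximum, put
\begin{align*}
\sigma(\rho,\tau)&=\inf_{p/q}\left(\frac1q+|q\rho-p|+2e^{-8\delta^-\tau/q^2}\right)\wedge1, \\
d(\rho,\tau)&=\inf_{p/q}\left(\frac1{4q}+\frac{|q\rho-p|}{4}+\frac{q\Delta}{\sqrt{12}}\right)\wedge\frac14,
\qquad \Delta=\frac{\delta^+}{\left(2(\delta^-)^3\tau+\delta^+\delta^-\right)^{1/2}}.
\end{align*}
Both infima run over fractions in lowest terms with $q\geq1$, and $d$ is the function introduced in \cite{RS}. Finally, let
$$
F(s)=\alpha-s+\frac{s^2}{2}-\frac12\left[(1/2+\alpha-\beta\tau-s)\vee0\right]^2 .
$$

\begin{theorem} \label{t:main}
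Let \eqref{r:a1} and \eqref{r:a2} hold. Then
\begin{equation}
v(\rho,\tau)\geq\frac{F(s)}{2\tau} \qquad\text{whenever } \sigma(\rho,\tau)\leq s\leq1. \label{r:main}
\end{equation}
Moreover, $d=d(\rho,\tau)$ satisfies $\sigma(\rho,\tau)\leq4d\leq2d^{1/2}\leq1$, and the choice $s=2d^{1/2}$ gives
\begin{equation}
v(\rho,\tau)\geq\frac1\tau\left(\frac\alpha2-d^{1/2}+d-\frac14\left[(1/2+\alpha-\beta\tau-2d^{1/2})\vee0\right]^2\right). \label{r:RS}
\end{equation}
\end{theorem}

The inequality \eqref{r:RS} is the main theorem of \cite{RS} (Theorem 2.2 there). The choice $s=\sigma$ gives better asymptotics for slow pulses.

\begin{corollary} \label{c:slow}
Let \eqref{r:a1} and \eqref{r:a2} hold.

(i) If $\rho=p/q$ in lowest terms, then $\liminf_{\tau\to\infty}2\tau v(\rho,\tau)\geq\alpha-1/q+1/(2q^2)$.

(ii) If $\rho$ is irrational with convergents $p_n/q_n$, and $\tau_n=q_n^2\ln q_n/(8\delta^-)$, then $2\tau v(\rho,\tau)\geq\alpha-4/q_n$ for all $\tau\geq\tau_n\vee\beta^{-1}$. In particular, $v(\rho,\tau)>0$ for large $\tau$.

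(iii) If $\rho$ lies outside a fixed set of Lebesgue measure zero, then for every $\ve>0$ and all large enough $\tau$ we have $2\tau v(\rho,\tau)\geq\alpha-\tau^{-1/2+\ve}$.
\end{corollary}

For comparison, \cite[Corollary 2.1]{RS} has $\alpha-1/\sqrt q+1/(2q)$ in (i), and an error of the order $\tau^{-1/8}$ in (iii).

\begin{example}
As in \cite[Example 2.1]{RS}, let $\delta^\pm=\beta=1$, $\alpha=0.4$, and let $\rho$ have a convergent with denominator $13$. The bound computed there for $\tau=5000$ is about $6.6\cdot10^{-8}$, while \eqref{r:main} with $s=0.154$ gives $v>2.5\cdot10^{-5}$. For $\tau=100$ we may take $s=0.172$, and get $v>1.2\cdot10^{-3}$.
\end{example}

\section{Outline of the paper} \label{s:outline}

Fix $\rho$. For $x\in\R$, let $u$ be the solution of \eqref{r:chain} with $u_k(0)=x+k\rho$, and put
$$
h(x,t)=u_0(t), \qquad t\geq0.
$$
In Section \ref{s:order} we check that $h$ is continuous, non-decreasing in $x$, and that $h(x,t)-x$ is $1$-periodic in $x$. We follow two quantities, the {\it mean position} and the {\it oscillation}:
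$$
P(t)=\int_0^1h(x,t)\,dx, \qquad \omega(t)=\max_{x,y}\,\bigl|h(y,t)-h(x,t)-(y-x)\bigr| .
$$
Theorem \ref{t:speed} is proved in Section \ref{s:speed}. It gives $|h(x,T)-x-v(\rho)T|\leq1$, so that
\begin{equation}
v(\rho)=\lim_{j\to\infty}\frac{P(2j\tau)-P(0)}{2j\tau}. \label{r:vP}
\end{equation}

Now assume \eqref{r:a1}, \eqref{r:a2}, and consider any one period of the pulse: let $t_0\in\{0,2\tau,4\tau,\dots\}$, $t_1=t_0+\tau$ and $t_2=t_0+2\tau$. The off-phase $[t_0,t_1]$ and the on-phase $[t_1,t_2]$ are treated in Sections \ref{s:off} and \ref{s:on}, with the following results.

\begin{proposition} \label{p:off}
We have $P(t_1)=P(t_0)$ and $\omega(t_1)\leq\sigma(\rho,\tau)$.
\end{proposition}

\begin{proposition} \label{p:on}
If $\omega(t_1)\leq s\leq1$, then $P(t_2)-P(t_1)\geq F(s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the two propositions, the increment of $P$ over each period is at least $F(s)$, so \eqref{r:vP} gives \eqref{r:main}.

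To see that $\sigma\leq4d$, we compare the infima defining $\sigma$ and $4d$ term by term. The terms with $q=1$ exceed $1$ and play no role. As $\delta^-\leq\delta^+$, we have $\Delta^{-2}\leq1+2\delta^-\tau$, so for $q\geq2$,
$$
\frac{3}{q^2\Delta^2}\leq\frac{3+6\delta^-\tau}{q^2}\leq1+\frac{16\delta^-\tau}{q^2}\leq e^{16\delta^-\tau/q^2}.
$$
This says that $2e^{-8\delta^-\tau/q^2}\leq4q\Delta/\sqrt{12}$, as required. Finally, $d\leq1/4$ gives $4d\leq2d^{1/2}\leq1$, and $F(2d^{1/2})/(2\tau)$ is the right-hand side of \eqref{r:RS}.
\end{proof}

\section{Existence of ordered solutions} \label{s:order}

We begin with a standard form of the maximum principle.

\begin{lemma} \label{l:max}
Let $(z_i)_{i\in I}$ be a uniformly bounded family of continuous, piecewise $C^1$ functions on $[t',t'']$ with $z_i(t')\geq0$, and let $N(t)=\sup_i\left(-z_i(t)\right)\vee0$. Suppose that for some $C\geq0$,
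$$
\dot z_i(t)\geq-CN(t) \quad\text{whenever } z_i(t)<0 \text{ and } \dot z_i(t) \text{ exists}.
$$
Then all $z_i$ are non-negative on $[t',t'']$.
\end{lemma}

\begin{proof}
The function $N$ is bounded and lower semi-continuous. If $z_i(t)<0$, integration from the last zero of $z_i$ before $t$ gives $-z_i(t)\leq C\int_{t'}^tN$. Thus $N(t)\leq C\int_{t'}^tN$, and $N=0$ by Gronwall's inequality.
\end{proof}

\begin{lemma} \label{l:flow}
Initial data of bounded width determine a unique solution of \eqref{r:chain} for all later times. If two such solutions with the same mean spacing satisfy $u_k\leq\tilde u_k$ for all $k$ at some time, they do so at all later times.
\end{lemma}

\begin{proof}
The right-hand side of the equation for $w$ is Lipschitz in $(w,\rho)$ on bounded subsets of $l^\infty(\Z)\times\R$. Solutions are therefore unique, depend continuously on $\rho$ and on the initial value $w(t')$, and exist as long as $w$ stays bounded. We work on a compact interval of existence $[t',t'']$. The coefficients $c_k,\tilde c_k\geq0$ and $e_k$ below come from the mean value theorem, and are uniformly bounded on this interval.

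Let $B=\sup|K|\cdot\sup|V'|$. For either sign, $z_k=\|w(t')\|_\infty+B(t-t')\pm w_k$ satisfies $\dot z_k\geq c_k(z_{k+1}-2z_k+z_{k-1})$, which is at least $-2c_kN$ when $z_k<0$. By Lemma \ref{l:max}, $\|w(t)\|_\infty\leq\|w(t')\|_\infty+B(t-t')$, so the solution is global.

Similarly, $z_k=\tilde u_k-u_k$ satisfies
$\dot z_k=\tilde c_k(z_{k+1}-z_k)+\tilde c_{k-1}(z_{k-1}-z_k)+e_kz_k$,
which is at least $-(\tilde c_k+\tilde c_{k-1}+|e_k|)N$ when $z_k<0$. Lemma \ref{l:max} gives the second claim.
\end{proof}

Consequently $h$ is well defined, continuous, and non-decreasing in $x$. The equation \eqref{r:chain} is invariant under shifts of the index and under $u\mapsto u+1$. By uniqueness, the solution starting from $(x+k\rho)_k$ is thus $u_k(t)=h(x+k\rho,t)$, and $h(x+1,t)=h(x,t)+1$. Monotonicity now gives, for all $x,y\in\R$,
\begin{equation}
\lfloor y\rfloor\leq h(x+y,t)-h(x,t)\leq\lfloor y\rfloor+1, \qquad\text{and hence } \omega(t)\leq1. \label{r:floor}
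\end{equation}
We often omit the argument $t$. The equation of motion reads
\begin{equation}
\partial_th(x)=W'\bigl(h(x+\rho)-h(x)\bigr)-W'\bigl(h(x)-h(x-\rho)\bigr)+KV'(h(x)). \label{r:h}
\end{equation}
By \eqref{r:floor}, both arguments of $W'$ lie in the unit interval $[\lfloor\rho\rfloor,\lfloor\rho\rfloor+1]\subset[\rho-1,\rho+1]$. Their difference is $Lh(x):=h(x+\rho)-2h(x)+h(x-\rho)$. Therefore, for some $c=c(x,t)$,
\begin{equation}
\partial_th=c\,Lh+KV'(h), \qquad \delta^-\leq c\leq\delta^+, \qquad |Lh|\leq1. \label{r:L}
\end{equation}

\section{The transport speed} \label{s:speed}

\begin{proof}[Proof of Theorem \ref{t:speed}]
For $T\in\{2\tau,4\tau,\dots\}$, let $m(T)$ and $M(T)$ be the minimum and the maximum of $h(x,T)-x$, so that $M(T)-m(T)=\omega(T)\leq1$. Let first $t_0\in2\tau\Z$. If $x\leq u_k(t_0)-k\rho\leq y$ for all $k$, then Lemma \ref{l:flow} and periodicity of $K$ give $h(x+k\rho,T)\leq u_k(t_0+T)\leq h(y+k\rho,T)$, and so
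\begin{equation}
x+m(T)\leq u_k(t_0+T)-k\rho\leq y+M(T). \label{r:sandwich}
\end{equation}
Applying this $j$ times to equally spaced initial data, we get $jm(T)\leq m(jT)\leq M(jT)\leq jM(T)$. In other words, the intervals $J_T=[m(T)/T,M(T)/T]$ satisfy $J_{jT}\subset J_T$, so any finitely many of them intersect. As they are compact and $J_T$ has length at most $1/T$, they have exactly one common point $v(\rho)$. Now \eqref{r:sandwich} with $y=x+n$ gives \eqref{r:speed}, which in turn determines $v(\rho)$ uniquely.

For general $t_0$, the same argument for the pulse $K(t_0+\cdot)$ gives \eqref{r:speed} with some number $v'$ in place of $v(\rho)$. Take a solution which is equally spaced at the time $t_0\wedge0$. By \eqref{r:L}, for the correspondingly shifted pulse, its velocity is bounded. Hence $u_0(t_0+T)-u_0(T)$ stays bounded as $T\to\infty$, and $v'=v(\rho)$.

Finally, $|v(\rho)-h(0,T)/T|\leq1/T$, so $v$ is a uniform limit of continuous functions of $\rho$.
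\end{proof}

\section{Dynamics in the off-phase} \label{s:off}

We first show that the mean position is conserved, then bound the increments of $h$ over the steps $k\rho$ by a barrier, and then pass to arbitrary steps by monotonicity.

\begin{proof}[Proof of Proposition \ref{p:off}]
For $K=0$, the right-hand side of \eqref{r:h} is the difference of a continuous $1$-periodic function of $x$ and its translate. Its integral over $[0,1]$ vanishes, so $P(t_1)=P(t_0)$.

Fix $p/q$ in lowest terms. Since $\omega\leq1$, it remains to prove that
\begin{equation}
\omega(t_1)\leq\frac1q+|q\rho-p|+2E(t_1), \qquad\text{where } E(t)=e^{-8\delta^-(t-t_0)/q^2}. \label{r:goal}
\end{equation}
From now on the dynamics enters only through $\partial_th=c\,Lh$, and $L$ is the same for $\rho$ and $-\rho$. Replacing $(\rho,p)$ by $(-\rho,-p)$ if necessary, and keeping $h$, $c$, $\delta^\pm$ as they are, we may assume that $\eta:=q\rho-p\geq0$.

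For $x\in\R$, $k=0,\dots,q$ and $t\in[t_0,t_1]$, let
$$
z_k(x)=h(x+k\rho)-h(x)-\frac{kp}{q}+\psi_k, \qquad \psi_k=\left(1+\frac{4k(q-k)}{q^2}\right)E .
$$
Note that $E\leq\psi_k\leq2E$, and that $\psi_{k+1}-2\psi_k+\psi_{k-1}=-8E/q^2$. We apply Lemma~\ref{l:max} to this family, indexed by the pairs $(k,x)$. By \eqref{r:floor} it is uniformly bounded, and as $\rho\geq p/q$,
$$
z_k(x)\geq\lfloor kp/q\rfloor-kp/q+\psi_k .
$$
The right-hand side is non-negative at $t=t_0$, because $E(t_0)=1$. For $k=0$ and $k=q$ it is non-negative at all times. So if $z_k(x)<0$, then $0<k<q$, and
\begin{align*}
Lh(x+k\rho)&=z_{k+1}(x)-2z_k(x)+z_{k-1}(x)+8E/q^2, \\
-Lh(x)&=z_{k+1}(x-\rho)-2z_k(x)+z_{k-1}(x+\rho)+8E/q^2
\end{align*}
are both at least $-2N+8E/q^2$. In that case
\begin{align*}
\partial_tz_k(x)&=c(x+k\rho)\,Lh(x+k\rho)-c(x)\,Lh(x)-\frac{8\delta^-}{q^2}\psi_k \\
&\geq-4\delta^+N+\frac{8\delta^-}{q^2}(2E-\psi_k)\ \geq\ -4\delta^+N .
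\end{align*}
Lemma \ref{l:max} shows that all $z_k(x)$ are non-negative, and therefore
\begin{equation}
h(x+k\rho)-h(x)\geq kp/q-2E, \qquad k=0,\dots,q. \label{r:steps}
\end{equation}

Given $x,y\in\R$, let $r$ be the largest multiple of $1/q$ with $r\leq y-x-\eta$. As $p$ and $q$ are coprime, $r=kp/q+j$ for some integers $j$ and $0\leq k<q$. Then $x+k\rho+j=x+r+k\eta/q\leq y$, so by monotonicity and \eqref{r:steps},
$$
h(y)-h(x)\geq h(x+k\rho)+j-h(x)\geq r-2E\geq y-x-\left(1/q+\eta+2E\right).
$$
Together with the same inequality with $x$ and $y$ exchanged, this proves \eqref{r:goal}.
\end{proof}

\section{Dynamics in the on-phase} \label{s:on}

We bound the displacement of one particle in terms of its starting point, and then integrate.

\begin{proof}[Proof of Proposition \ref{p:on}]
Let $\ell=1/2+\alpha$. By \eqref{r:a2} and \eqref{r:L}, in the on-phase we have $\partial_th\geq\beta$ whenever $h\in[a,a+\ell]$. In particular, a particle cannot cross any point of this interval from right to left. A particle which starts at $h(x,t_1)=a+y$ with $y\geq0$ thus either ends in $[a+\ell,\infty)$, or stays in $[a,a+\ell]$ throughout and advances by at least $\beta\tau$. In both cases
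$$
h(x,t_2)-h(x,t_1)\geq\varphi(y):=(\beta\tau)\wedge(\ell-y)=\ell-y-\left[(\ell-\beta\tau-y)\vee0\right].
$$

By continuity, there is $x_0$ with $h(x_0,t_1)=a$. For $x\in[0,1]$, monotonicity and $\omega(t_1)\leq s$ give
$$
0\leq h(x_0+x,t_1)-a\leq(x+s)\wedge1 .
$$
The displacement $h(\cdot,t_2)-h(\cdot,t_1)$ is $1$-periodic, so we may average it over $[x_0,x_0+1]$. As $\varphi$ is non-increasing and $\ell-\beta\tau<1$, we obtain
\begin{align*}
P(t_2)-P(t_1)&\geq\int_0^1\varphi\bigl((x+s)\wedge1\bigr)\,dx \\
&=\ell-\left(\frac12+s-\frac{s^2}{2}\right)-\frac12\left[(\ell-\beta\tau-s)\vee0\right]^2=F(s). \qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Proof of Corollary \ref{c:slow}} \label{s:last}

Let $\tau\geq1/\beta$, so that $F(s)=\alpha-s+s^2/2$ on $[0,1]$. For (i), use \eqref{r:main} with $s=(1/q+2e^{-8\delta^-\tau/q^2})\wedge1$, which tends to $1/q$.

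Convergents satisfy $|q_n\rho-p_n|\leq1/q_n$ \cite{Khi}, and $e^{-8\delta^-\tau/q_n^2}\leq1/q_n$ for $\tau\geq\tau_n$. For such $\tau$ we thus have $\sigma\leq4/q_n$, and (ii) follows from $2\tau v\geq F(\sigma)\geq\alpha-\sigma$.

The Khinchin-L\'{e}vy theorem \cite{Khi} states that $n^{-1}\ln q_n\to\pi^2/(12\ln2)$ for almost every $\rho$. For such $\rho$, both $\ln\tau_n/\ln q_n$ and $\ln\tau_{n+1}/\ln q_n$ tend to $2$. Choosing $n$ with $\tau_n\leq\tau<\tau_{n+1}$, we get $4/q_n=\tau^{-1/2+o(1)}$ as $\tau\to\infty$, so (iii) follows from (ii). \qed

\section{Discussion}

The improvement over \eqref{r:RS} has two sources. The oscillation is exactly the quantity needed in the on-phase, so estimating it directly avoids the square root lost in passing through the Wasserstein distance. In addition, the barrier relaxes exponentially on the time scale $q^2/\delta^-$, whereas the energy estimate decays only algebraically.

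We do not claim that \eqref{r:main} is optimal. As in \cite{RS}, the interaction force in the on-phase is controlled only through $|Lh|\leq1$, which is why $\delta^+$ appears in \eqref{r:a2}.

\end{document}
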